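\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Global superconvergence for arbitrary arrays]{Global superconvergence for arbitrary arrays and the cube-root regularity of free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cube of the density of the free convolution of any two non-degenerate laws is Lipschitz away from an explicit finite set, with a constant that is stable under weak perturbations of both laws. This holds on the circle, on the positive half-line, and on the real line. Consequently, for every infinitesimal triangular array, weak convergence to a non-degenerate law implies uniform convergence of the densities outside any neighborhood of the at most one singular point of the limit. The rows need not be identically distributed, and the limiting density may vanish. Infinitesimality can be weakened to the requirement that no two factors dominate a row. The convergence takes place in every H\"older norm of order less than $1/3$, at an explicit rate, and both the order and the rate are optimal.
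\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1,\mu_2$ be probability laws, both on the unit circle $\T$ or both on $\R_+=[0,\infty)$. Their multiplicative free convolution $\mu_1\boxtimes\mu_2$ is the law of $U_1U_2$, or of $Y_1^{1/2}Y_2Y_1^{1/2}$, for free unitary or positive variables with these laws. In free limit theorems, weak convergence tends to bring convergence of densities with it. Bercovici and Voiculescu \cite{BV95} discovered this in the central limit theorem for the additive convolution $\boxplus$ and named it superconvergence. We study it for general products
\begin{equation}\label{eq:row}
\nu_n=\delta_{c_n}\boxtimes\mu_{n1}\boxtimes\cdots\boxtimes\mu_{nk_n}
\end{equation}
that converge weakly to a non-degenerate law $\nu$. Densities are taken with respect to the invariant measure, which is $d\theta$ on $\T$ and $dx/x$ on $(0,\infty)$.

Anshelevich, Wang, and Zhong \cite{AWZ} treated identically distributed rows. They proved convergence of the densities, and of their analytic extensions, on compact intervals where the limiting density is continuous and positive. They also obtained uniform convergence on all of $\T$ when $\nu$ is the Haar measure or a marginal of free unitary Brownian motion. Their theorems have since been extended in two separate directions. Bercovici, Wang, and Zhong \cite{BWZ23} removed the positivity assumption but kept the rows identically distributed; the additive counterparts are in \cite{Wang,BWZ18}. Bercovici, Ho, Wang, and Zhong \cite{BHWZ} allowed arbitrary infinitesimal rows but kept the positivity assumption. This left out the edges of the support, the interior zeros, the gaps, and the tails for general arrays.

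Our main result (Theorem \ref{thm:main}) removes both restrictions. Let $I$ be a closed arc or interval, possibly unbounded, which avoids the atoms of $\nu$ and the points where its density is unbounded. For any infinitesimal array, $\nu_n$ eventually has a density $f_n$ on $I$, and
\[
\|f_n-f\|_{C^\alpha(I)}\le C\,\varepsilon_n^{(1-3\alpha)/4},\qquad 0\le\alpha\le 1/3.
\]
Here $f$ is the density of $\nu$, and $\varepsilon_n\to0$ is the supremum of $|\nu_n(J)-\nu(J)|$ over subintervals $J$ of $I$. These exponents are optimal (Proposition \ref{prop:sharp}). The array does not have to be infinitesimal, and $\nu$ does not have to be infinitely divisible. It is enough that the rows do not collapse to point masses when two factors are deleted. One may replace two by one unless $\nu$ is the convolution square of a two-point law, and examples show that these hypotheses cannot be dropped. The same results hold for $\boxplus$ (Theorem \ref{thm:add}).

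We deduce this from a regularity theorem for two factors (Theorem \ref{thm:two}). If neither $\mu_1$ nor $\mu_2$ is a point mass, then the cube of the density of $\mu_1\boxtimes\mu_2$ is Lipschitz away from a finite set determined by the atoms, uniformly over weak neighborhoods of $\mu_1$ and $\mu_2$. Cube-root estimates were known when one factor is semicircular (Biane \cite{Bi97}), when one factor is infinitely divisible or the law is a convolution power \cite{BWZ23}, and for laws supported on finitely many intervals with power behavior at the endpoints (Moreillon \cite{Mo}). For general factors, boundedness of the density was studied in \cite{Bel14,Ji}. Stability of the density of $\mu_1\boxplus\mu_2$ in the bulk was proved by Kargin \cite{Ka}, who also derived local limit theorems from it, and by Bao, Erd\H{o}s, and Schnelli \cite{BES}.

The proof starts from the observation of Belinschi and Bercovici \cite{BB07} that a subordination function is the fixed point of an analytic self-map of a disc. Belinschi, Bercovici, and Ho \cite{BBH} used this to obtain continuity up to the boundary. We estimate the multiplier $\lambda$ of the fixed point. Unless the map is close to the identity, $|1-\lambda|$ is at least of the order of the squared distance from the fixed point to the boundary. This elementary fact is a relative of the Burns--Krantz rigidity theorem \cite{BK}. It leads to the bound $f^2|f'|\le C$, which has the same form as the bounds in \cite{Bi97} and, for quadratic vector equations, in \cite{AEK}.

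Section 2 contains the preliminaries, and Section 3 the estimates for the subordination equations. The local limit theorems, their optimality, and the additive case are in Section 4. Section 5 gives applications to free entropy and to the Haar measure.

\section{Preliminaries}

\subsection{Transforms and densities}
Until Section \ref{sec:add}, $X$ is $\T$ or $\R_+$, and $\Omega$ is, respectively, the unit disc $\D$ or the upper half-plane $\C^+$. A law is \emph{non-degenerate} if it is not a point mass, and $\Rightarrow$ denotes weak convergence. An \emph{interval} is a closed connected subset $I$ of $X$ with more than one point; $I=X$ is allowed. We put $I^*=I\setminus\{0\}$.

On $X^*$ we use the coordinate $\theta$ given by $x=e^{i\theta}$ or $x=e^\theta$. Densities, the distance $d(x,x')$, and the H\"older seminorms $[\,\cdot\,]_\alpha$ all refer to $\theta$. The norm $\|\cdot\|_{C^\alpha(I)}$ is the supremum norm on $I^*$, plus the seminorm $[\,\cdot\,]_\alpha$ on $I^*$ when $\alpha>0$.

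For a law $\mu\ne\delta_0$ on $X$, define $G_\mu$, $\eta_\mu$, and $h_\mu$ on $\D$, or on $\C\setminus\R_+$, by
\[
G_\mu(z)=\int_X\frac{d\mu(t)}{1-zt}=\frac1{1-\eta_\mu(z)},\qquad \eta_\mu(z)=zh_\mu(z).
\]
Weak convergence implies locally uniform convergence of these functions. We recall their mapping properties from \cite{BB05}. On $\T$, the value $h_\mu(0)$ is the mean $\mathrm m(\mu)$, and $h_\mu(\D)\subset\D$ if $\mu$ is non-degenerate. On $\R_+$, a non-degenerate $\mu$ satisfies
\begin{equation}\label{eq:arg}
\arg w<\arg\eta_\mu(w)<\pi,\qquad w\in\C^+.
\end{equation}
On $(-\infty,0)$, the function $\eta_\mu$ is negative and increasing, and $h_\mu$ is positive and non-decreasing.

For $x\in X^*$ and small $y\ge0$ we write
\begin{equation}\label{eq:coord}
\begin{aligned}
z(x,y)&=e^{-y}/x,&\quad \rho_\mu&=\Re G_\mu-\tfrac12&&\quad(X=\T),\\
z(x,y)&=e^{iy}/x,& \rho_\mu&=\Im G_\mu&&\quad(X=\R_+).
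\end{aligned}
\end{equation}
The function $\rho_\mu$ is positive on $\Omega$. By the Poisson and Stieltjes inversion formulas, the measures $\pi^{-1}\rho_\mu(z(x,y))\,d\theta$ tend vaguely to $\mu$ on $X^*$ as $y\downarrow0$.

\subsection{Subordination and atoms}
The operation $\boxtimes$ is commutative, associative, and jointly weakly continuous on laws other than $\delta_0$ \cite{BV92,BV93}. Let $\nu=\mu_1\boxtimes\mu_2$ with $\mu_j\neq\delta_0$, and write $h_j=h_{\mu_j}$. By \cite{Bi98,BB07}, there are analytic maps $\omega_1,\omega_2:\Omega\to\Omega$ such that $\eta_\nu=\eta_{\mu_j}\circ\omega_j$ and, at every $z\in\Omega$,
\begin{equation}\label{eq:sub}
\omega_1=zh_2(\omega_2),\qquad \omega_2=zh_1(\omega_1).
\end{equation}
On $\T$, the case of a vanishing mean follows from the other cases by approximation and Montel's theorem. On $\R_+$, each $\omega_j$ is the $\eta$-transform of a law other than $\delta_0$, and the identities hold on $\C\setminus\R_+$.

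We also use Belinschi's description of atoms \cite{Bel03}. A point $x\in X^*$ is an atom of $\nu$ exactly when $x=ab$ with $\mu_1(\{a\})+\mu_2(\{b\})>1$, and then
\begin{equation}\label{eq:atoms}
\nu(\{x\})=\mu_1(\{a\})+\mu_2(\{b\})-1.
\end{equation}
On $\R_+$, one has $\nu(\{0\})=\max_j\mu_j(\{0\})$.

\begin{defn}
For non-degenerate $\mu_1,\mu_2$, the \emph{exceptional set} $E(\mu_1,\mu_2)$ consists of the products $ab$ with $\mu_1(\{a\})+\mu_2(\{b\})\ge1$, together with $0$ if $0$ is an atom of $\mu_1$ or $\mu_2$.

For any law $\nu$, the \emph{singular set} $S(\nu)$ consists of the points of $X^*$ having no neighborhood on which $\nu$ is absolutely continuous with a bounded density, together with $0$ if $0$ is an atom of $\nu$.
\end{defn}

The set $E(\mu_1,\mu_2)$ is finite. Indeed, the atoms of the two laws have masses at most $1-c$ for some $c>0$, so only atoms of mass at least $c$ can occur as $a$ or $b$.

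\subsection{A rigidity lemma}

\begin{lemma}\label{lem:rigid}
If $\varphi:\D\to\D$ is analytic and fixes $\omega\in\D$, then
\[
|\varphi(w)-w|\le\frac{64}{1-|w|^2}\cdot\frac{|1-\varphi'(\omega)|}{(1-|\omega|^2)^2},\qquad w\in\D.
\]
\end{lemma}

\begin{proof}
Let $M(w)=(w-\omega)/(1-\overline\omega w)$. By the Schwarz lemma, $M\circ\varphi=kM$, where $k$ is analytic, $|k|\le1$, and $k(\omega)=\varphi'(\omega)$. Since $\Re(1-k)\ge0$, the Herglotz formula gives
\[
|1-k(w)|\le\frac{1+|M(w)|}{1-|M(w)|}\,|1-k(\omega)|\le\frac{16\,|1-\varphi'(\omega)|}{(1-|\omega|^2)(1-|w|^2)}.
\]
On the other hand,
\[
|1-k(w)|\ge|M(\varphi(w))-M(w)|\ge\tfrac14(1-|\omega|^2)\,|\varphi(w)-w|.\qedhere
\]
\end{proof}

\section{The subordination equations near the boundary}

\subsection{Identities}
Fix two non-degenerate laws $\mu_1,\mu_2$. By a \emph{solution} we mean a triple of non-zero numbers $z\in\Omega\cup X^*$ and $\omega_1,\omega_2\in\Omega$ satisfying \eqref{eq:sub}. On $\R_+$ we write $y=\arg z$ and $\vartheta_j=\arg\omega_j$. To a solution we attach the numbers
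\[
\eta=\frac{\omega_1\omega_2}{z}=\eta_{\mu_j}(\omega_j),\quad G=\frac1{1-\eta},\quad \rho=\rho_{\mu_j}(\omega_j),\quad \Delta=G^2-G=\eta G^2\ne0,
\]
which do not depend on $j$, and the functions
\[
g_j(t)=\frac1{1-\omega_jt},\qquad \xi_j=g_j-G,\qquad W(s,t)=\frac{\xi_1(s)\xi_2(t)}{\Delta}.
\]
We regard $g_j$ and $\xi_j$ as random variables under $\mu_j$, and $W$ as a random variable under $\mu_1\times\mu_2$. Thus $\EE\xi_j=0$. Put $V_j=\EE|\xi_j|^2$.

Let $\Omega_z=\D$ on the circle, and $\Omega_z=\{w:y<\arg w<\pi\}$ on the half-line. By the mapping properties in Section 2.1, the domain $\Omega_z$ contains $\omega_1,\omega_2$ and is mapped into itself by $zh_1$ and $zh_2$. Hence
\[
\varphi_1(w)=zh_2(zh_1(w)),\qquad \varphi_2(w)=zh_1(zh_2(w))
\]
are self-maps of $\Omega_z$, and $\varphi_j(\omega_j)=\omega_j$. The two fixed points have the same multiplier $\lambda=z^2h_1'(\omega_1)h_2'(\omega_2)$.

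\begin{lemma}\label{lem:id}
Every solution satisfies
\begin{gather}
V_1V_2\le|\Delta|^2,\label{eq:VV}\\
1-W(s,t)=(1-\eta)(1-zst)\,g_1(s)g_2(t),\label{eq:W}\\
2\,\EE(\Im W)^2\le|1-\lambda|.\label{eq:imW}
\end{gather}
If $z\in\Omega$ and $\omega_j=\omega_j(z)$ are the values of the subordination functions, then $G'=G_{\mu_1\boxtimes\mu_2}'(z)$ satisfies
\begin{equation}\label{eq:der}
|1-\lambda|\,|zG'|\le2|\Delta|+V_1+V_2.
\end{equation}
\end{lemma}

\begin{proof}
On $\T$, integrating $2\Re g_j-1=(1-|\omega_j|^2)|g_j|^2$ gives
\[
V_j=|G|^2\,\frac{|\omega_j|^2-|\eta|^2}{1-|\omega_j|^2}.
\]
Since $|\eta|\ge|\omega_1\omega_2|$, we get $V_1V_2\le|G|^4|\omega_1\omega_2|^2\le|\Delta|^2$. On $\R_+$, put $\vartheta=\arg\eta=\vartheta_1+\vartheta_2-y$. Integrating $\Im(\omega_jg_j)=|g_j|^2\,\Im\omega_j$ gives $V_j=|\Delta|\sin(\vartheta-\vartheta_j)/\sin\vartheta_j$. Now \eqref{eq:VV} follows from
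\[
\sin\vartheta_1\sin\vartheta_2-\sin(\vartheta_1-y)\sin(\vartheta_2-y)=\sin\vartheta\sin y\ge0.
\]

Next, we have
\begin{equation}\label{eq:xi}
\xi_j(t)=Gg_j(t)(\omega_jt-\eta).
\end{equation}
Hence $W=g_1(s)g_2(t)(zst-\omega_1s-\omega_2t+\eta)$. Subtracting this from the identity $1=g_1(s)g_2(t)(1-\omega_1s-\omega_2t+z\eta st)$ yields \eqref{eq:W}.

Put $a_j=\omega_jh_j'(\omega_j)/h_j(\omega_j)$, so that $\lambda=a_1a_2$. Then
\[
\Delta(1+a_j)=\omega_jG_{\mu_j}'(\omega_j)=\EE(g_j^2-g_j)=\Delta+\EE\xi_j^2.
\]
Thus $\Delta a_j=\EE\xi_j^2$ and $\lambda=\EE W^2$. By \eqref{eq:VV} we have $\EE|W|^2\le1$. Therefore $|\lambda|\le1$ and $2\EE(\Im W)^2=\EE|W|^2-\Re\lambda\le|1-\lambda|$.

Finally, the numbers $L_j=z\omega_j'(z)/\omega_j(z)$ satisfy $L_1=1+a_2L_2$ and $L_2=1+a_1L_1$ by \eqref{eq:sub}, and $zG'=\Delta(1+a_1)L_1$. It follows that
\[
(1-\lambda)zG'=\Delta(1+a_1)(1+a_2)=\Delta(1+\lambda)+\EE\xi_1^2+\EE\xi_2^2,
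\]
which gives \eqref{eq:der}.
\end{proof}

\subsection{Sequences of solutions}
For the rest of this section, $\mu_{jn}\Rightarrow\mu_j$ for $j=1,2$, all these laws are non-degenerate, and $E=E(\mu_1,\mu_2)$. For each $n$ we consider a solution for the pair $(\mu_{1n},\mu_{2n})$. The symbols $z,\omega_j,G,\rho,W,\varphi_j,\dots$ refer to the $n$-th solution, with the index suppressed, and limits are taken as $n\to\infty$. Constants $c,C>0$ do not depend on $n$.

\begin{lemma}\label{lem:var}
We have $V_j\le C(1+|G|)^2$ for $j=1,2$.
\end{lemma}

\begin{proof}
Choose bounded open sets $O,O'$, at a positive distance from each other, that have positive $\mu_j$-measure. For large $n$ their $\mu_{jn}$-measures are bounded below. So there are $t\in O$ and $t'\in O'$ with
\[
r:=\max\{|\xi_j(t)|,|\xi_j(t')|\}\le CV_j^{1/2}.
\]
The polynomial $Q(u,v)=t'v(u-1)-tu(v-1)$ vanishes at $(g_j(t),g_j(t'))$, while $Q(G,G)=(t'-t)\Delta$. Hence $|\Delta|\le C((1+|G|)r+r^2)$. Since also $|\Delta|\le(1+|G|)^2$, this implies $r\ge c|\Delta|/(1+|G|)$. Thus $V_j\ge c|\Delta|^2/(1+|G|)^2$, and \eqref{eq:VV} gives the required bound on $V_{3-j}$.
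\end{proof}

\begin{lemma}\label{lem:bdd}
If $|G|\to\infty$, then $1/z$ tends to a point of $E$ along a subsequence.
\end{lemma}

\begin{proof}
We have $\eta\to1$ and $|\Delta|\sim|G|^2$. Pass to a subsequence along which $1/\omega_j\to s_j$ in the Riemann sphere. Let $B_j=\{t\in X:|g_j(t)|\ge|G|^{1/2}\}$ and $A_j=V_j/|\Delta|$. Since $G=\EE g_j$, the Cauchy--Schwarz inequality gives
\[
\mu_{jn}(B_j)\ge\frac{(|G|-|G|^{1/2})^2}{|G|^2+V_j}=\frac{1+o(1)}{1+A_j}.
\]
The inequality $A_1A_2\le1$ is equivalent to $(1+A_1)^{-1}+(1+A_2)^{-1}\ge1$. On $B_j$ we have $\omega_jt\to1$ uniformly, so $B_j$ is eventually contained in any given neighborhood of $s_j$. Weak convergence now yields $\mu_1(\{s_1\})+\mu_2(\{s_2\})\ge1$. Both terms are less than $1$, so both are positive and $s_1,s_2\in X$. Thus $1/z=\eta/(\omega_1\omega_2)\to s_1s_2\in E$.
\end{proof}

From now on we assume that
\begin{equation}\label{eq:stand}
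z=z(x_n,y),\qquad 0<y\to0,\qquad x_n\to x\in(X\cup\{\infty\})\setminus E.
\end{equation}
By the last two lemmas, $G$, $\rho$, and $\EE|g_j|^2$ are then bounded.

\begin{lemma}\label{lem:notid}
If $x\in X^*\setminus E$ and $\zeta=1/x$, then $w\mapsto\zeta h_{\mu_2}(\zeta h_{\mu_1}(w))$ is not the identity of $\Omega$. Under \eqref{eq:stand}, neither $\varphi_1$ nor $\varphi_2$ tends pointwise to the identity of $\Omega$.
\end{lemma}

\begin{proof}
Suppose that the first map is the identity. By the Schwarz--Pick lemma, $\zeta h_{\mu_1}$ is an automorphism of $\Omega$. Then $G_{\mu_1}$ is rational, and $\rho_{\mu_1}$ vanishes on $\partial\Omega$ away from the poles. So $\mu_1$ has finite support, and in particular an atom $s\ne0$. The triple $(\zeta,w,\zeta h_{\mu_1}(w))$ is a solution for $(\mu_1,\mu_2)$ whenever $w\in\Omega$ is close to $1/s$, and $G_{\mu_1}(w)\to\infty$ as $w\to1/s$. Lemma \ref{lem:bdd} gives $x\in E$, a contradiction.

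This also proves the second assertion when $x\in X^*$. Now let $X=\R_+$ and $x\in\{0,\infty\}$. Put $u=zh_{\mu_{1n}}(i)$, so that $\varphi_1(i)=\eta_{\mu_{2n}}(u)/h_{\mu_{1n}}(i)$ and $\arg u$ has a limit in $(0,\pi)$. If $x=\infty$, then $u\to0$, so $G_{\mu_{2n}}(u)\to1$ by tightness and $\varphi_1(i)\to0$. If $x=0$, then $u\to\infty$ and $\mu_2(\{0\})=0$, so $G_{\mu_{2n}}(u)\to0$ and $\varphi_1(i)\to\infty$. The argument for $\varphi_2$ is symmetric.
\end{proof}

To apply Lemma \ref{lem:rigid}, we must compare $\rho$ with the distance from $\omega_j$ to the boundary. Set $\ell(w)=1-|w|^2$ on $\D$, and $\ell(w)=\Im w/(1+|w|^2)$ on $\C^+$. On the circle the comparison is immediate from $|\eta|\geq|\omega_1\omega_2|$:
\begin{equation}\label{eq:circ}
2\rho=|G|^2(1-|\eta|^2)\le|G|^2\bigl(\ell(\omega_1)+\ell(\omega_2)\bigr).
\end{equation}
This inequality also holds when $\omega_1\omega_2=0$. On the half-line the comparison can fail only in the tails, and there \eqref{eq:imW} takes its place.

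\begin{lemma}\label{lem:tail}
Let $X=\R_+$ and assume \eqref{eq:stand}. Suppose that $y$, $\ell(\omega_1)$, and $\ell(\omega_2)$ are all $o(\rho)$. Then $x\in\{0,\infty\}$, and $|1-\lambda|\ge c\rho^2$ along a subsequence.
\end{lemma}

\begin{proof}
Since $\Im g_j=|g_j|\,|g_j-1|\sin\vartheta_j$, we have $\rho\le C\sin\vartheta_j$. Therefore
\[
|\omega_j|+|\omega_j|^{-1}=\sin\vartheta_j/\ell(\omega_j)\to\infty,
\]
and we may assume that each $\omega_j$ tends to $0$ or to $\infty$.

For random variables bounded in $L^2$, convergence in probability to a constant implies convergence of the means. If $\omega_j\to0$, then $g_j\to1$ in probability, so $G\to1$ and $\eta\to0$. If $\omega_j\to\infty$, then $g_j\to0$ uniformly on each $[c,\infty)$. If in the latter case $x=0$, then $\mu_j(\{0\})=0$, so $G\to0$ and $\eta\to\infty$.

\emph{Case 1: the limits differ}, say $\omega_1\to0$ and $\omega_2\to\infty$. By the preceding remarks, $G\to1$ and $x\ne0$, so $z$ is bounded. Also $\xi_2\to-1$ on a set whose measure is bounded below, so $V_2\ge c$. By \eqref{eq:VV}, the variables $\xi_1/\eta$ are bounded in $L^2$. They have mean zero, yet \eqref{eq:xi} shows that
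\[
\xi_1(s)/\eta=Gg_1(s)(sz/\omega_2-1)\to-1
\]
in probability. So this case does not occur.

\emph{Case 2: both limits are $0$.} Then $\Im\omega_j=o(\rho)$ and $\Im\eta=\rho/|G|^2\sim\rho$. If $x\neq\infty$, then $1/z$ is bounded and has imaginary part $o(\rho)$. This gives $\Im\eta=\Im(\omega_1\omega_2/z)=o(\rho)$, which is false. Thus $x=\infty$ and $z\to0$. Uniformly for $s,t$ in compact subsets of $(0,\infty)$, the product $(1-zst)g_1(s)g_2(t)$ tends to $1$ and has imaginary part $o(\rho)$. By \eqref{eq:W}, $|\Im W|\sim\rho$ on such sets. Now \eqref{eq:imW} gives $|1-\lambda|\ge c\rho^2$.

\emph{Case 3: both limits are $\infty$.} Then $\eta\to\infty$. This was noted above for $x=0$, and otherwise it follows from $\eta=\omega_1\omega_2/z$. Hence $\Im(1/\omega_j)=o(\rho)$ and $|\Im(1/\eta)|=\rho\,|1-\eta|^2/|\eta|^2\sim\rho$. The relation $\eta=\omega_1\omega_2/z$ and the right side of \eqref{eq:W} are unchanged when $z,\omega_1,\omega_2,\eta,s,t$ are all replaced by their reciprocals. So the computation of Case 2 applies to the reciprocals, and it yields $x=0$ and $|1-\lambda|\ge c\rho^2$.
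\end{proof}

\begin{prop}\label{prop:key}
Assume \eqref{eq:stand}, and let $\omega_j=\omega_j(z)$ be the values of the subordination functions. Then $G$ and $\rho^2zG'$ are bounded.
\end{prop}

\begin{proof}
We know that $G$ is bounded. Suppose that $\rho^2|zG'|\to\infty$ along a subsequence. Then \eqref{eq:der} gives
\begin{equation}\label{eq:small}
|1-\lambda|=o(\rho^2).
\end{equation}
On $\R_+$, the Schwarz--Pick lemma gives $|zG'|\le\rho/\sin y$, so $y=o(\rho^3)=o(\rho)$. By \eqref{eq:circ} or Lemma \ref{lem:tail}, we may pass to a further subsequence along which $\ell(\omega_j)\ge c\rho$ for a fixed $j$. On $\T$, Lemma \ref{lem:rigid} and \eqref{eq:small} now show that $\varphi_j$ tends to the identity, contrary to Lemma \ref{lem:notid}.

On $\R_+$, we map $\Omega_z$ conformally onto $\C^+$ by $\kappa(w)=-(-w)^\gamma$, where $\gamma=\pi/(\pi-y)$. This map changes arguments by at most $y$, and it multiplies moduli by $|w|^{\gamma-1}$. We have $y=o(\ell(\omega_j))$, $\sin\vartheta_j\ge\ell(\omega_j)$, and $|\log|\omega_j||\le1/\ell(\omega_j)$. It follows that $\ell(\kappa(\omega_j))\sim\ell(\omega_j)$. Moreover,
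\[
1-\left|\frac{w-i}{w+i}\right|^2\ge2\ell(w),\qquad w\in\C^+.
\]
So Lemma \ref{lem:rigid}, transported to $\C^+$, shows that $\kappa\circ\varphi_j\circ\kappa^{-1}$ tends to the identity locally uniformly. Since $\kappa$ and $\kappa^{-1}$ also do, so does $\varphi_j$. This again contradicts Lemma \ref{lem:notid}.
\end{proof}

\section{Local limit theorems}

\subsection{Two factors}

\begin{thm}\label{thm:two}
Let $\mu_1,\mu_2$ be non-degenerate laws on $X$, and let $\mu_{jn}\Rightarrow\mu_j$. Put $\nu_n=\mu_{1n}\boxtimes\mu_{2n}$ and $\nu=\mu_1\boxtimes\mu_2$. Let $I$ be an interval disjoint from $E(\mu_1,\mu_2)$. Then there is a constant $C$ such that the following statements hold for all large $n$.
\begin{enumerate}[$(1)$]
\item The law $\nu_n$ is absolutely continuous on $I^*$, with a density $f_n$ such that
\[
f_n(x)\le C,\qquad|f_n(x)^3-f_n(x')^3|\le C\,d(x,x'),\qquad x,x'\in I^*.
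\]
The same is true of $\nu$ and its density $f$.
\item Let $\varepsilon_n$ be the supremum of $|\nu_n(J)-\nu(J)|$ over intervals $J\subset I^*$. Then $\varepsilon_n\to0$ and
\[
\|f_n-f\|_{C^\alpha(I)}\le C\varepsilon_n^{(1-3\alpha)/4},\qquad0\le\alpha\le1/3.
\]
\end{enumerate}
Moreover:
\begin{enumerate}[$(1)$]
\setcounter{enumi}{2}
\item Each compact subset of $\{x\in I^*:f(x)>0\}$ has a complex neighborhood to which $f_n$ extends analytically for large $n$, and on which these extensions converge uniformly to an extension of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that all $\mu_{jn}$ are non-degenerate.

(1) Since $E(\mu_1,\mu_2)$ is finite, it is disjoint from some interval $K$ that is a neighborhood of $I$ in $X$. We claim that there are $C$, $N$, and $y_0>0$ such that
\[
|G_{\nu_n}(z)|+\rho_{\nu_n}(z)^2\,|zG_{\nu_n}'(z)|\le C
\]
whenever $n\ge N$ and $z=z(x,y)$ with $x\in K^*$ and $0<y<y_0$. If not, the left side tends to infinity along a sequence with $n\to\infty$, $y\to0$, and $x$ converging in $K\cup\{\infty\}$. In particular $\eta_{\nu_n}\not\equiv0$, so we can arrange that $\eta_{\nu_n}(z)\ne0$ by moving $y$ slightly. We then have a sequence of solutions that contradicts Proposition \ref{prop:key}.

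Since $|\partial_\theta\rho_{\nu_n}(z(x,y))|\le|zG_{\nu_n}'(z)|$, the functions $x\mapsto\rho_{\nu_n}(z(x,y))^3$ are uniformly bounded and $3C$-Lipschitz on $K^*$. Let $y\downarrow0$. By the Arzel\`a--Ascoli theorem and the inversion formula, $\pi^{-1}\rho_{\nu_n}(z(x,y))$ converges locally uniformly on $I^*$ to a density of $\nu_n$ with the stated properties. Constant sequences give the assertion about $\nu$.

(2) Since $\nu_n\Rightarrow\nu$ and $\nu$ has no atom in $I$, we have $\varepsilon_n\to0$. Put $u=f_n-f$. The inequality $|a-b|^3\le|a^3-b^3|$ for $a,b\ge0$ shows that $[u]_{1/3}\le C$. For small $r$, averaging $u$ over a subinterval of $I^*$ of length $r$ that contains $x$ gives
\begin{equation}\label{eq:avg}
|u(x)|\le\varepsilon_n/r+[u]_\alpha\,r^\alpha,\qquad 0<\alpha\le1.
\end{equation}
With $\alpha=1/3$ and $r=\varepsilon_n^{3/4}$ (or $r\to0$ if $\varepsilon_n=0$), this yields $\|u\|_\infty\le C\varepsilon_n^{1/4}$. The other estimates follow from $[u]_\alpha\le(2\|u\|_\infty)^{1-3\alpha}[u]_{1/3}^{3\alpha}$.

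(3) It suffices to work near one point $x$ with $f(x)>0$. Put $\zeta=1/x$, and consider the subordination functions of $(\mu_1,\mu_2)$ at $z(x,y)$ as $y\downarrow0$. We have $\rho\to\pi f(x)>0$. By \eqref{eq:circ} or Lemma \ref{lem:tail}, one of these functions, say the first, has a cluster point $w_0\in\Omega$. This is a fixed point of $w\mapsto\zeta h_{\mu_2}(\zeta h_{\mu_1}(w))$. Its multiplier differs from $1$, by Lemma \ref{lem:notid} and the Schwarz lemma.

Rouch\'e's theorem provides small discs $U$ about $\zeta$ and $B$ about $w_0$, with $\overline B\subset\Omega$, such that for large $n$ and $z\in U$ the equation
\[
zh_{\mu_{2n}}(zh_{\mu_{1n}}(w))=w
\]
has exactly one root $w_n(z)$ in $B$. This root is simple, hence analytic in $z$. If $U$ is small and $z\in U\cap\Omega$, then $B\subset\Omega_z$. A self-map of $\Omega_z$ other than the identity has at most one fixed point, so $w_n$ agrees with the subordination function on $U\cap\Omega$. Thus the functions $G_{\mu_{1n}}\circ w_n$ are uniformly bounded analytic extensions of $G_{\nu_n}$ to $U$. By \eqref{eq:coord} and reflection, the $f_n$ have uniformly bounded analytic extensions to a fixed neighborhood of $x$. Vitali's theorem and (2) complete the proof.
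\end{proof}

For arrays we need to describe the exceptional set in terms of the limit law alone. Call $\mu_1$ and $\mu_2$ \emph{twins} if $\mu_1$ is carried by two points of $X^*$ and $\mu_2=\delta_c\boxtimes\mu_1$ for some $c\in X^*$. In that case $\mu_1\boxtimes\mu_2=\beta\boxtimes\beta$ for the two-point law $\beta=\delta_{\sqrt c}\boxtimes\mu_1$.

\begin{prop}\label{prop:exc}
If $\mu_1,\mu_2$ are non-degenerate and are not twins, then $E(\mu_1,\mu_2)=S(\mu_1\boxtimes\mu_2)$.
\end{prop}

\begin{proof}
Let $\nu=\mu_1\boxtimes\mu_2$. The point $0$ belongs to both sets or to neither, and Theorem \ref{thm:two} gives $S(\nu)\subset E(\mu_1,\mu_2)$. Suppose that $x=ab\ne0$, that $p=\mu_1(\{a\})$ and $q=\mu_2(\{b\})$ satisfy $p+q\ge1$, and that $\nu$ has a bounded density near $x$. We show that the laws are twins.

Assume first that $\eta_\nu\equiv0$, which can happen only on $\T$. Then $\omega_1\omega_2\equiv0$, say $\omega_1\equiv0$, and \eqref{eq:sub} gives $h_2(zh_1(0))\equiv0$. Since $\mu_2$ has an atom, $h_2\not\equiv0$. So both laws have mean zero. An atom of such a law has mass at most $1/2$, with equality only for the uniform law on two antipodal points. Hence the laws are twins.

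Otherwise, consider the solutions given by subordination at $z=z(x,y)$, along a sequence $y\downarrow0$ that avoids the zeros of $\eta_\nu$. Write $\widetilde O(v)$ for a quantity bounded by $Cv\,|\log y|^C$. The bound on the density gives $G=\widetilde O(1)$. By Lemma \ref{lem:var}, $g_1(a)$ and $g_2(b)$ are $\widetilde O(1)$ as well. Since
\begin{equation}\label{eq:prod}
(1-\eta)g_1(a)g_2(b)=g_1(a)g_2(b)-\frac{(g_1(a)-1)(g_2(b)-1)}{zx},
\end{equation}
formula \eqref{eq:W} shows that $W_0:=W(a,b)=1+\widetilde O(y)$.

For $s\ne a$ write $\xi_1(s)=\xi_1(a)\bigl(e_1(s)-p/(1-p)\bigr)$, and put $e_1(a)=0$. Then $\EE e_1=0$ and $V_1=|\xi_1(a)|^2\bigl(p/(1-p)+\EE|e_1|^2\bigr)$. Define $e_2$ in the same way. Inequality \eqref{eq:VV} becomes
\[
\Bigl(\frac p{1-p}+\EE|e_1|^2\Bigr)\Bigl(\frac q{1-q}+\EE|e_2|^2\Bigr)\le|W_0|^{-2}=1+\widetilde O(y).
\]
As $pq\ge(1-p)(1-q)$, we conclude that $p+q=1$ and $\EE|e_j|^2=\widetilde O(y)$.

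Suppose that the support of $\mu_1$ contains two points besides $a$. In small fixed neighborhoods of these points we can choose $s$ and $s'$ at which $e_1=\widetilde O(\sqrt y)$. Consider
\begin{equation}\label{eq:N}
N(s)=\frac{\omega_1g_1(a)^2}{\xi_1(s)-\xi_1(a)}=\frac1{s-a}-\frac{g_1(a)-1}{a}.
\end{equation}
The first expression gives $N(s)/N(s')=1+\widetilde O(\sqrt y)$, and the second gives $N(s')=\widetilde O(1)$. So $N(s)-N(s')\to0$. But this difference equals $(s-a)^{-1}-(s'-a)^{-1}$, which is bounded away from zero. This contradiction, and the same one for $\mu_2$, show that
\[
\mu_1=p\delta_a+q\delta_{a'},\qquad\mu_2=q\delta_b+p\delta_{b'}.
\]

Now $W(a',b')=W_0$, $W(a',b)=-pW_0/q$, and $W(a,b')=-qW_0/p$. The product form of \eqref{eq:W} therefore gives
\[
(1-W_0)^2(1-za'b)(1-zab')=\Bigl(1+\frac pqW_0\Bigr)\Bigl(1+\frac qpW_0\Bigr)(1-zx)(1-za'b').
\]
The left side is $\widetilde O(y^2)$, and the modulus of the right side is comparable to $y\,|1-za'b'|$. Hence $a'b'=x=ab$. This means that $a'\neq0$ and $\mu_2=\delta_{b'/a}\boxtimes\mu_1$.
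\end{proof}

\subsection{Triangular arrays}
Consider products \eqref{eq:row} with $c_n\in X^*$. The array $\{\mu_{nj}\}$ is \emph{infinitesimal} if $\min_j\mu_{nj}(O)\to1$ for every neighborhood $O$ of $1$. Fix a metric $\operatorname{dist}$ for weak convergence, and put
\[
D(\mu)=\inf_{c\in X^*}\operatorname{dist}(\delta_c\boxtimes\mu,\delta_1).
\]

\begin{defn}
The array is \emph{$r$-dominated} if, along some subsequence, one can delete at most $r$ laws from the $n$-th row so that the convolution $\gamma_n$ of the remaining ones satisfies $D(\gamma_n)\to0$. An empty convolution is $\delta_1$.
\end{defn}

The next lemma is a sequential form of the compactness of divisors; compare \cite{Wi}.

\begin{lemma}\label{lem:shift}
Suppose that $\nu_n=\alpha_n\boxtimes\beta_n\Rightarrow\nu\ne\delta_0$. Then there are $b_n\in X^*$ such that, along a subsequence, $\delta_{b_n}\boxtimes\alpha_n$ and $\delta_{1/b_n}\boxtimes\beta_n$ converge weakly to laws other than $\delta_0$.
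\end{lemma}

\begin{proof}
Only $\R_+$ needs an argument. The indicated dilations replace $(\omega_1,\omega_2)$ by $(\omega_1/b_n,b_n\omega_2)$, so we may assume that $\omega_1(-1)=-1$. Then $\omega_2(-1)=u_n$, where $u_n=\eta_{\nu_n}(-1)\to\eta_\nu(-1)<0$. Since $\omega_j(z)/z$ is non-decreasing on $(-\infty,0)$, we have $|\omega_j(-r)|\ge r|\omega_j(-1)|$ for $0<r\le1$. Therefore
\[
\max\{|\eta_{\alpha_n}(-r)|,\,|\eta_{\beta_n}(ru_n)|\}\le|\eta_{\nu_n}(-r)|.
\]
A family of laws $\mu$ on $\R_+$ is tight exactly when $\eta_\mu(-r)\to0$ uniformly as $r\downarrow0$. So both sequences are tight. Neither has $\delta_0$ as a cluster point, because $\eta_{\alpha_n}(-1)=\eta_{\beta_n}(u_n)=u_n$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that the products $\nu_n$ in \eqref{eq:row} converge weakly to a non-degenerate law $\nu$ on $\T$ or $\R_+$. Assume one of the following:
\begin{enumerate}[\upshape(a)]
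\item the array is infinitesimal;
\item the array is not $2$-dominated;
\item the array is not $1$-dominated, and $\nu$ is not of the form $\beta\boxtimes\beta$ for a two-point law $\beta$.
\end{enumerate}
Then $S(\nu)$ is finite, and conclusions $(1)$, $(2)$, and $(3)$ of Theorem \ref{thm:two} hold on every interval $I$ disjoint from $S(\nu)$. In particular, the densities of $\nu_n$ converge uniformly to the density of $\nu$ outside any neighborhood of $S(\nu)$.
\end{thm}

\begin{proof}
If an infinitesimal array were $2$-dominated, then $D(\nu_n)\to0$ along a subsequence, and $\nu$ would be a point mass. So (a) implies (b). Let $r=2$ in case (b) and $r=1$ in case (c).

There is $c>0$ such that, for large $n$, deleting at most $r$ laws from the $n$-th row always leaves a convolution with $D\ge c$. By continuity of $\boxtimes$, there is $c'>0$ such that the convolution of at most $r+1$ laws with $D<c'$ has $D<c$. Read the row from left to right, and close a block as soon as its convolution has $D\ge c'$. Stop when $r$ blocks are closed or the row ends.

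The remainder of the row has $D\ge c'$. Otherwise, deleting the last law of each closed block would leave at most $r+1$ pieces with $D<c'$, contrary to the choice of $c$ and $c'$. In particular, $r$ blocks were closed. So the row is divided into $r+1$ blocks, each with $D\ge c'$. We absorb $\delta_{c_n}$ into the first.

By Lemma \ref{lem:shift}, every subsequence has a further subsequence along which the blocks converge to laws other than $\delta_0$, after dilations that do not change $\nu_n$. The limits are non-degenerate because $D\ge c'$. If $r=1$, the two limits are not twins, by (c). If $r=2$, merge the last two blocks. By \eqref{eq:atoms}, the convolution of two non-degenerate laws is non-degenerate. It is not carried by two points of $X^*$ either. Indeed, for two distinct atoms $ab$ and $a'b'$ we have $a\ne a'$ or $b\ne b'$, so the four masses occurring in \eqref{eq:atoms} have sum less than $3$.

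In both cases we obtain $\nu_n=\mu_{1n}\boxtimes\mu_{2n}$ along the subsequence, where $\mu_{jn}\Rightarrow\mu_j$ and the limits are non-degenerate and not twins. Proposition \ref{prop:exc} gives $E(\mu_1,\mu_2)=S(\nu)$, so this set is finite and Theorem \ref{thm:two} applies on $I$.

Since the initial subsequence was arbitrary, the bounds in (1) hold for all large $n$. For the same reason, near a point where $f>0$, the $f_n$ have uniformly bounded analytic extensions to a fixed disc for all large $n$. Statements (2) and (3) follow from these two facts as before.
\end{proof}

In case (a), the law $\nu$ is $\boxtimes$-infinitely divisible \cite{BB08}, so $S(\nu)$ has at most one point \cite{BWZ23}. The set is empty for the Haar measure, and also for the marginals of the unitary and positive free Brownian motions \cite{BiJFA}. For these limits one may take $I=X$.

\subsection{Optimality}
No point $ab\ne0$ can be removed from the exceptional set in Theorem \ref{thm:two}. Indeed, by \eqref{eq:atoms}, replacing $\mu_1$ with $(1-1/n)\mu_1+\delta_a/n$ produces an atom at $ab$.

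Theorem \ref{thm:main} fails for $1$-dominated arrays, whatever $\nu$ is, since a row may consist of a single discrete law. Every limit excluded in (c) whose two points lie in $X^*$ must indeed be excluded. If $\beta=p\delta_a+(1-p)\delta_{a'}$ and $\beta_n=\beta+(\delta_a-\delta_{a'})/n$, then $\beta_n\boxtimes\beta$ has an atom at $aa'$. Yet $aa'\notin S(\beta\boxtimes\beta)$. To see this, note that $h_\beta$ is a M\"obius automorphism of $\Omega$ and that $h_\beta/(aa')$ interchanges $1/a$ and $1/a'$. It is therefore an involution, with a fixed point in $\Omega$ of multiplier $-1$. The common subordination function, which solves $\omega=zh_\beta(\omega)$, thus continues analytically across $1/(aa')$ with values in $\Omega$.

The exponents are optimal even for identically distributed rows.

\begin{prop}\label{prop:sharp}
On each of $\T$ and $\R_+$ there are infinitely divisible laws $\nu_n\Rightarrow\nu$ with $S(\nu)=\varnothing$ such that, for $I=X$ and large $n$, we have $\varepsilon_n>0$ and
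\[
\|f_n-f\|_{C^\alpha(I)}\ge c\,\varepsilon_n^{(1-3\alpha)/4},\qquad0\le\alpha\le1.
\]
In particular, $f_n-f$ does not tend to zero in $C^{1/3}$, and it is unbounded in $C^\alpha$ for $\alpha>1/3$.
\end{prop}

\begin{proof}
Let $b=2+\sqrt3$, and for small $\epsilon\ge0$ put $\Phi(w)=w\exp(u(w)+\epsilon v(w))$, where
\begin{align*}
u(w)&=2\,\frac{1+w}{1-w},&v(w)&=\frac{1-w}{1+w}&&(X=\T),\\
u(w)&=\frac12\,\frac{w+1}{w-1}+\frac12\,\frac{w+b^2}{w-b^2},&v(w)&=\frac{w+b}{w-b}&&(X=\R_+).
\end{align*}
By the free L\'evy--Hin\v cin formulas \cite{BV92,BV93}, there is an infinitely divisible law $\nu^\epsilon$ with $\Phi\circ\eta_{\nu^\epsilon}=\mathrm{id}$. Moreover $\nu^\epsilon=\nu^0\boxtimes\pi_\epsilon$, where $\pi_\epsilon$ corresponds in the same way to $\Psi(w)=we^{\epsilon v(w)}$. On $\T$, the law $\nu^0$ is that of free unitary Brownian motion at time $4$, which has a continuous density. On $\R_+$, it has the atomless law of positive free Brownian motion at time $1$ as a factor, so the exceptional set is empty. (See \cite{BiJFA} for these two laws.) In both cases $\nu^0$ has a bounded density.

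The law $\pi_\epsilon$ has an atom of mass $\Psi'(1)/\Psi(1)=1-O(\epsilon)$ at $1/\Psi(1)=1+O(\epsilon)$; see \cite{BWZ23}. So a variable with this law differs from a scalar by an operator whose range projection has trace $O(\epsilon)$. A self-adjoint perturbation of this kind changes a distribution function by $O(\epsilon)$. On the circle, we apply this fact to the real parts of the rotated unitaries. It follows that $|\nu^\epsilon(J)-\nu^0(J)|\le C\epsilon$ for all intervals $J$.

On $\T$, let $x_0=-1$ and write $\eta_{\nu^\epsilon}(-e^{-y})=-(1-s)/(1+s)$ with $0<s<1$. Then
\[
y=2(\operatorname{artanh}s-s)-\epsilon/s,\qquad\rho=s/2.
\]
On $\R_+$, let $x_0=1/b$. We have $\Phi(be^{is})=be^{iy}$, where $y$ is the increasing function of $s\in(0,\pi]$ displayed below. Continuation from $s=y=\pi$ gives $\eta_{\nu^\epsilon}(be^{iy})=be^{is}$ as long as $y>0$. Here
\[
y=s-\frac{\sin s}{2-\cos s}-\epsilon\cot\frac s2,\qquad\rho=\frac{b\sin s}{|1-be^{is}|^2}.
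\]
In both equations, the terms without $\epsilon$ are asymptotic to $2s^3/3$ as $s\to0$. Letting $y\downarrow0$, we find that the density of $\nu^\epsilon$ at $x_0$ is comparable to $\epsilon^{1/4}$, and that it vanishes for $\epsilon=0$.

Take $\nu_n=\nu^{1/n}$ and $\nu=\nu^0$. Then $|f_n(x_0)-f(x_0)|\ge c_0\varepsilon_n^{1/4}>0$. The bounds for $\alpha>0$ follow from \eqref{eq:avg} with $r=(2/c_0)\varepsilon_n^{3/4}$.
\end{proof}

\subsection{The additive case}\label{sec:add}
Now let $X=X^*=\R$ and $\theta=x$. In the definitions of exceptional sets, twins, infinitesimality, and domination, replace products by sums and $1$ by $0$ as the neutral element. The clauses about an atom at the origin are omitted.

\begin{thm}\label{thm:add}
Theorems \ref{thm:two} and \ref{thm:main} and Propositions \ref{prop:exc} and \ref{prop:sharp} hold for $\boxplus$ on $\R$. In particular, if the row sums of an infinitesimal array converge weakly to a semicircle law, then their densities converge in $C^\alpha(\R)$ for every $\alpha<1/3$.
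\end{thm}

\begin{proof}
Let $\Omega=\Omega_z=\C^+$, $z(x,y)=x+iy$, and
\[
G_\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad h_\mu(z)=\frac1{G_\mu(z)}-z,\qquad\rho_\mu=-\Im G_\mu.
\]
For non-degenerate $\mu$, the map $h_\mu$ sends $\C^+$ into itself. Weak continuity and the analogue of \eqref{eq:atoms} are proved in \cite{BV93,BV98}. The subordination equations \cite{Bi98,BB07} are $\omega_1=z+h_2(\omega_2)$ and $\omega_2=z+h_1(\omega_1)$, and $F:=1/G=\omega_1+\omega_2-z$. Put
\[
g_j(t)=\frac1{\omega_j-t},\qquad\Delta=G^2,\qquad\varphi_1(w)=z+h_2(z+h_1(w)),
\]
and define $\varphi_2,\xi_j,V_j,W,\lambda$ as before. We list the steps that change.

\emph{Lemma \ref{lem:id}.} Here $V_j=|\Delta|(\Im\omega_{3-j}-y)/\Im\omega_j$, which gives \eqref{eq:VV}. Formula \eqref{eq:W} becomes
\[
1-W(s,t)=F\cdot(z-s-t)\,g_1(s)g_2(t).
\]
With $a_j=h_j'(\omega_j)$, we have $\Delta a_j=\EE\xi_j^2$ and $-(1-\lambda)G'=\Delta(1+a_1)(1+a_2)$. So \eqref{eq:imW} holds, and \eqref{eq:der} holds with $G'$ in place of $zG'$.

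\emph{Lemmas \ref{lem:var} and \ref{lem:bdd}.} In the first, use $Q(u,v)=u-v-(t-t')uv$. In the second, let $\omega_j\to s_j$. Then $z=\omega_1+\omega_2-F\to s_1+s_2\in E$.

\emph{Lemma \ref{lem:notid}.} For finite $x$, argue as before with $\zeta=x$ and $w$ tending to an atom of $\mu_1$. If $x=\infty$, then $u=z+h_{\mu_{1n}}(i)$ tends to infinity with imaginary part bounded below. By tightness $G_{\mu_{2n}}(u)\to0$, so $\varphi_1(i)=1/G_{\mu_{2n}}(u)-h_{\mu_{1n}}(i)\to\infty$.

\emph{Inequality \eqref{eq:circ} and Lemma \ref{lem:tail}.} These are replaced by the bound $\rho\le C\max_j\ell(\omega_j)$, valid when $G$ is bounded. To prove it, use \eqref{eq:VV} to choose $j$ with $\EE|g_j|^2\le2|G|^2$. Fix $R$ so that all the laws give mass at most $1/8$ to $\{|t|>R\}$. If $|\omega_j|>R$, the Cauchy--Schwarz inequality gives $|G|\le(|\omega_j|-R)^{-1}+|G|/2$. Hence $|G|^2\le C/(1+|\omega_j|^2)$ in all cases, and
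\[
\rho=\Im\omega_j\,\EE|g_j|^2\le C\ell(\omega_j).
\]
Proposition \ref{prop:key} and Theorem \ref{thm:two} now follow as on the circle, with Lemma \ref{lem:rigid} transported to $\C^+$.

\emph{Proposition \ref{prop:exc}.} The factors $1-zst$ become $z-s-t$, and \eqref{eq:prod} and \eqref{eq:N} become
\begin{gather*}
Fg_1(a)g_2(b)=g_1(a)+g_2(b)+(x-z)g_1(a)g_2(b),\\
N(s)=\frac{g_1(a)^2}{\xi_1(s)-\xi_1(a)}=\frac1{s-a}-g_1(a).
\end{gather*}

\emph{Lemma \ref{lem:shift}.} Translate so that $\Re\omega_1(i)=0$. The functions $\omega_j(z)-z$ have non-negative imaginary parts, and their sum is $h_{\nu_n}$. So their values at $i$ are bounded, and their Nevanlinna measures are dominated by those of $h_{\nu_n}$, which form a bounded tight family. Hence $\omega_j(iy)/(iy)\to1$ as $y\to\infty$, uniformly in $n$. With $w=\omega_1(iy)$ we obtain
\[
\int\frac{(\Im w)^2}{|w-t|^2}\,d\alpha_n(t)=-\Im w\,\Im G_{\nu_n}(iy)\to1
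\]
uniformly in $n$. This proves that $\{\alpha_n\}$ is tight, and $\{\beta_n\}$ is treated likewise. The proof of Theorem \ref{thm:main} is then unchanged.

\emph{Proposition \ref{prop:sharp}.} Let $\nu^\epsilon$ be the infinitely divisible law for which $1/G_{\nu^\epsilon}$ has the left inverse
\[
w+\frac1{2w}+\frac1{2(w-2)}+\frac\epsilon{w-1}.
\]
Then $\nu^0$ has a semicircular factor, and $\nu^\epsilon=\nu^0\boxplus\pi_\epsilon$. Here $\pi_\epsilon$ is a centered free Poisson law with an atom of mass $1-\epsilon$ at $-\epsilon$. We have $1/G_{\nu^\epsilon}(1+iy)=1+is$, where $y=s^3/(1+s^2)-\epsilon/s$, and $\rho=s/(1+s^2)$. The earlier argument applies at $x_0=1$.
\end{proof}

\section{Free entropy and convergence to the Haar measure}

The free entropy of a law $\mu$ on $\T$ is $\Sigma(\mu)=\iint\log|s-t|\,d\mu(s)\,d\mu(t)$. The first part of the next result extends \cite[Proposition 5.1]{AWZ} to general arrays and to all limits with a bounded density.

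\begin{prop}\label{prop:ent}
Assume the hypotheses of Theorem \ref{thm:main}. If $X=\T$ and $\nu$ has a bounded density, then $\Sigma(\nu_n)\to\Sigma(\nu)$. On either space, if $\nu$ has no atoms, then $\nu_n\to\nu$ in total variation.
\end{prop}

\begin{proof}
In the first case $S(\nu)=\varnothing$, so $f_n\to f$ uniformly on $\T$, and the logarithmic kernel is integrable. In the second case, compact subsets of $X^*\setminus S(\nu)$ carry $\nu$-measure arbitrarily close to $1$, and $f_n\to f$ uniformly on each of them.
\end{proof}

We finish with a criterion for convergence to the Haar measure that involves only first moments. For identically distributed rows it reduces to the condition $\mathrm m(\mu_n)^{k_n-2}\to0$ of \cite[Theorem 4.4]{AWZ}.

\begin{prop}
Let $\nu_n$ be products \eqref{eq:row} on $\T$ with $k_n\ge3$, and suppose that
\[
M_n=\max_{j\ne l}\prod_{i\ne j,l}|\mathrm m(\mu_{ni})|\to0.
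\]
Then $\nu_n$ has an analytic density for large $n$. These densities converge to $1/(2\pi)$ uniformly in an annulus containing $\T$, and $\Sigma(\nu_n)\to0$.
\end{prop}

\begin{proof}
Order each row so that $|\mathrm m(\mu_{ni})|$ is non-decreasing in $i$, and divide it into three blocks according to the residue of $i$ modulo $3$. Means are multiplicative under $\boxtimes$, so the mean of each block has modulus at most $M_n^{1/3}$. Every weak cluster point of $\nu_n$ is therefore a convolution of three laws of mean zero. By the definition of freeness, such a convolution is the Haar measure. The condition $M_n\to0$ also shows that the array is not $2$-dominated. Theorem \ref{thm:main} with $I=\T$ and Proposition \ref{prop:ent} now give the result.
\end{proof}

\end{document}
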